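\documentclass[10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\def\conv{\mathop\mathrm{conv}\nolimits}
\def\K{\mathcal{K}}
\def\R{\mathbb{R}}
\def\vol{\mathrm{vol}}
\newcommand{\dlat}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}
\title{On the Rogers-Shephard inequality for arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for an arbitrary measure on $\R^n$ and any convex body $K$,
the measure of $K-K$ is at most $4^n$ times the supremum of the measures of
the translates of $K$. This constant is optimal up to an absolute factor. If
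$K-K$ may be translated, it is so even for radially decreasing densities,
which settles a question of Alonso-Guti\'errez, Hern\'andez Cifre, Roysdon,
Yepes Nicol\'as and Zvavitch. The same method extends Colesanti's functional
inequality to all measures, with its sharp constant, and determines the
exponential order of the number of translates of $K$ that may be needed to
cover $K-K$.
\end{abstract}

\maketitle

\section{Introduction and main results}

We write $\K^n$ for the family of convex bodies in $\R^n$, that is, of
compact convex sets having interior points. The Lebesgue measure,
characteristic function and convex hull of a set $A$ are $\vol(A)$,
$\chi_{_A}$ and $\conv A$, and $\#A$ is its cardinality. For
$A,B\subset\R^n$ we put $A\pm B=\{a\pm b:a\in A,\,b\in B\}$, and for
$t\in\R$ we put $t^{\pm}=\max\{\pm t,0\}$. By a \emph{measure} we always mean
a non-negative $\sigma$-finite Borel measure; it may be singular or have
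atoms. A density $\phi:\R^n\longrightarrow[0,\infty)$ is \emph{radially
decreasing} if $\phi(tx)\geq\phi(x)$ whenever $x\in\R^n$ and $0\leq t\leq1$,
and \emph{quasi-concave} if its superlevel sets are convex. Standard facts on
convex bodies can be found in \cite{Sch}.

The volume of the difference body $K-K$ is controlled by a classical result
from~\cite{RS}.

\begin{thm}[The Rogers-Shephard inequality]\label{t:RS}
Every $K\in\K^n$ satisfies
\[
\vol(K-K)\leq\binom{2n}{n}\vol(K),
\]
and equality characterizes simplices.
\end{thm}

For other measures the position of $K$ matters, and translates of $K$ must
appear on the right-hand side. Alonso-Guti\'errez, Hern\'andez Cifre,
Roysdon, Yepes Nicol\'as and Zvavitch obtained the following extension
\cite[Theorem~1.1]{AHRYZ}.

\begin{thm}\label{t:AHRYZ}
If $K\in\K^n$ and $\mu$ has a radially decreasing density, then
\begin{equation}\label{e:AHRYZ}
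\mu(K-K)\leq\binom{2n}{n}\frac{1}{\vol(K)}\int_K\mu(K-y)\,\dlat y,
\end{equation}
and the same holds with $-K$ in place of $K$.
\end{thm}

Theorem \ref{t:AHRYZ} has since been carried over to sections, to
higher-order difference bodies and to weighted averages \cite{Ro,LP,LPRY}. In
these works the measures are subject to monotonicity, homogeneity or
concavity conditions. The constant $\binom{2n}{n}$ does require some
condition, as a planar example shows \cite[Example~2.1]{AHRYZ}. It is also
essential for the proof of \eqref{e:AHRYZ} that the density decreases from
the center of $K-K$, and in \cite[Section~2.1]{AHRYZ} it was asked whether
\begin{equation}\label{e:question}
\sup_{\omega\in\R^n}\mu(K-K+\omega)\leq
C\min\left\{\sup_{x\in\R^n}\mu(x+K),\,\sup_{x\in\R^n}\mu(x-K)\right\}
\end{equation}
holds with $C=\binom{2n}{n}$. Partial answers for quasi-concave densities,
with additional factors that depend on $\omega$ and on the density, are given
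in \cite[Proposition~2.1 and Theorem~4.2]{AHRYZ}.

For an arbitrary measure, the best estimate that we know of comes from
integrating $\mu(x+K)$ over $x\in K-2K$, as is usual in covering problems
(cf.~\cite{RZ,AS}). It gives \eqref{e:question} with
\begin{equation}\label{e:old}
C=\frac{\vol(K-2K)}{\vol(K)}\leq\sum_{k=0}^n\binom{n}{k}^22^k
=\bigl(3+2\sqrt2\bigr)^{n+o(n)},
\end{equation}
where $3+2\sqrt2=5.828\dots$ The inequality in \eqref{e:old} follows from
Godbersen's conjecture, recently proved by Kotrbat\'y and Mouamine \cite{KM},
and it is an equality for simplices.

Our main result removes the hypothesis on the measure from Theorem
\ref{t:AHRYZ} and keeps the exponential order of its constant. As in
\eqref{e:AHRYZ}, the bound is an average over translates which does not
depend on $\mu$.

\begin{theorem}\label{t:main}
Let $K\in\K^n$. There exists a probability measure $\eta$ on $K-2K$ such
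that, for every measure $\mu$ on $\R^n$,
\begin{equation}\label{e:main}
\mu(K-K)\leq4^n\min\left\{\int\mu(x+K)\,\dlat\eta(x),\,
\int\mu(-x-K)\,\dlat\eta(x)\right\}.
\end{equation}
In particular, \eqref{e:question} holds with $C=4^n$ for every measure $\mu$.
\end{theorem}

By Wallis' inequality,
\begin{equation}\label{e:wallis}
4^n\leq\sqrt{\pi(n+1)}\,\binom{2n}{n},
\end{equation}
so the constant in \eqref{e:main} exceeds that of \eqref{e:AHRYZ} by a factor
of order $\sqrt n$. Our second result shows that this factor cannot be
avoided. It also answers the above question negatively, in every dimension
$n\geq2$, within both classes of densities considered in \cite{AHRYZ}.

\begin{theorem}\label{t:lower}
Let $n\geq2$ and let $K\in\K^n$ be a simplex.
\begin{enumerate}
\item[(i)] There exist $\omega\in\R^n$ and a finite non-zero measure $\mu$
with radially decreasing density such that
\[
\mu(K-K+\omega)\geq\frac{4^n}{128}\,\sup_{x\in\R^n}\mu(x+K).
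\]
\item[(ii)] There exist $\omega\in\R^n$ and a finite measure $\mu$, whose
density is quasi-concave and maximal at the origin, such that
\[
\mu(K-K+\omega)>\binom{2n}{n}\sup_{x\in\R^n}\mu(x+K).
\]
\end{enumerate}
\end{theorem}

Thus the best constant in \eqref{e:question} lies between $4^n/128$ and
$4^n$, both for the class of all measures and for that of radially decreasing
densities. We do not determine its exact value.

In the functional setting the exact constant can be found. For a log-concave
function $f:\R^n\longrightarrow[0,\infty)$, let
\[
\Delta f(z)=\sup_{z=x-y}\sqrt{f(x)f(y)},
\]
so that $\Delta\chi_{_K}=\chi_{_{K-K}}$. In this normalization, Colesanti's
inequality \cite[Theorem~1.1]{Co} reads $\int\Delta f\,\dlat x\leq4^n\int
f\,\dlat x$. It turns out that no measure requires a larger constant than the
Lebesgue measure.

\begin{theorem}\label{t:functional}
Let $f:\R^n\longrightarrow[0,\infty)$ be upper semicontinuous and
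log-concave, with $0<\int f\,\dlat x<\infty$. Then, for every measure $\mu$
on $\R^n$,
\begin{equation}\label{e:functional}
\int_{\R^n}\Delta f(z)\,\dlat\mu(z)\leq
4^n\sup_{x\in\R^n}\int_{\R^n}f(z-x)\,\dlat\mu(z).
\end{equation}
Equality holds if $\mu=\vol$ and
$f(x)=e^{-(x_1+\dots+x_n)}\chi_{_{[0,\infty)^n}}(x)$.
\end{theorem}

Finally, let $N(K-K,K)$ be the least number of translates of $K$ that cover
$K-K$. This number bounds the ratio between the transversal and packing
numbers of any finite family of positive homothets of $K$
\cite[Theorem~4]{DJ}. The classical estimate is $O(6^n\log n)$ (see
\cite[Lemma~2]{DJ}), and \cite{RZ} together with \eqref{e:old} lowers the
base to $3+2\sqrt2$. We show that the optimal base is $4$.

\begin{corollary}\label{c:covering}
Let $n\geq2$. For every $K\in\K^n$,
\[
N(K-K,K)\leq\Bigl\lceil e\,4^n\,n\log\bigl(1+2(n+1)^2\bigr)\Bigr\rceil,
\]
whereas $N(K-K,K)\geq4^n/128$ if $K$ is a simplex.
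\end{corollary}

The work closest to ours in method is Gorodzha's proof of the fractional
illumination conjecture \cite{Go}. From it we take the idea of minimizing the
energy associated with the covariogram, and of bounding this energy by the
Cauchy-Schwarz inequality. Applied to the sets $K-K$ and $K$, however,
\cite[Proposition~1]{Go} gives again the constant in \eqref{e:old}. The new
step is to minimize the energy on only one of the two summands, and to deal
with the other by a translation as in Ruzsa's triangle inequality \cite{Ru}
(see also \cite{KK}). The resulting bound involves $K+K$ twice and no set of
the form $K-\lambda K$.

The upper bounds, for sets and for functions, are proved in Section
\ref{s:upper}. Section~\ref{s:lower} deals with the simplex and contains the
proofs of Theorem \ref{t:lower} and Corollary \ref{c:covering}. In
Section~\ref{s:remark} we return to radially decreasing densities, and give
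an inequality for $K-K+\omega$ which reduces to \eqref{e:AHRYZ} when
$\omega=0$.

\section{Rogers-Shephard type inequalities for arbitrary
measures}\label{s:upper}

\subsection{The case of compact sets}

We will deduce Theorem \ref{t:main} from a pointwise inequality for three
sets, in which convexity plays no role.

\begin{theorem}\label{t:three}
Let $A,B,C\subset\R^n$ be non-empty compact sets with $\vol(A)>0$. There
exists a probability measure $\eta$ on $B-(A+C)$ such that, for every
$z\in B-C$,
\begin{equation}\label{e:three}
\int\chi_{_{x+A}}(z)\,\dlat\eta(x)\geq
\frac{\vol(A)^2}{\vol(A+C)\min\bigl\{\vol(A+B),\vol(A-B)\bigr\}}.
\end{equation}
\end{theorem}

First we recall a standard property of measures of minimal energy (see
\cite[Theorem~2.4]{Fu} and \cite{Go}), together with its proof.

\begin{lemma}\label{l:energy}
Let $B\subset\R^n$ be non-empty and compact, and let $G:B\times
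B\longrightarrow\R$ be continuous and symmetric. Suppose that $\iint
G\,\dlat\nu\,\dlat\nu\geq a$ for all probability measures $\nu$ on $B$. Then
some probability measure $\nu$ on $B$ satisfies
\[
\int_BG(b,b')\,\dlat\nu(b')\geq a\quad\text{ for every }b\in B.
\]
\end{lemma}

\begin{proof}
By weak compactness, the energy $\iint G\,\dlat\nu\,\dlat\nu$ attains its
minimum at some probability measure $\nu$. Given $b\in B$, the energy of
$(1-t)\nu+t\delta_b$, $t\in[0,1]$, has non-negative right derivative at
$t=0$. This derivative is $2\int G(b,b')\,\dlat\nu(b')-2\iint
G\,\dlat\nu\,\dlat\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:three}]
The covariogram $g_A(x)=\vol\bigl(A\cap(x+A)\bigr)$ is continuous and even,
and $g_A=g_{-A}$. If $\nu$ is a probability measure on $B$, the function
$\chi_{_A}*\nu$ has integral $\vol(A)$ and vanishes outside $A+B$. Hence, by
Fubini's theorem and the Cauchy-Schwarz inequality,
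\[
\iint g_A(b-b')\,\dlat\nu(b)\,\dlat\nu(b')
=\int_{\R^n}(\chi_{_A}*\nu)(u)^2\,\dlat u\geq\frac{\vol(A)^2}{\vol(A+B)}.
\]
Replacing $A$ by $-A$, we get the same bound with $\vol(A-B)$ in the
denominator. So Lemma \ref{l:energy} provides a probability measure $\nu$ on
$B$ with
\begin{equation}\label{e:potential}
\int_Bg_A(b-b')\,\dlat\nu(b')\geq
\frac{\vol(A)^2}{\min\bigl\{\vol(A+B),\vol(A-B)\bigr\}}
\quad\text{ for all }b\in B.
\end{equation}

Let $\eta$ be the distribution of $b'-v$, where $b'$ and $v$ are independent,
$b'$ has distribution $\nu$, and $v$ is uniform on $A+C$. Fix $z=b-c$ with
$b\in B$ and $c\in C$. Then $z\in b'-v+A$ if and only if $v\in A+c+b'-b$.
Since $A+C\supset A+c$, we obtain
\[
\begin{split}
\vol(A+C)\int\chi_{_{x+A}}(z)\,\dlat\eta(x)
&=\int_B\vol\bigl((A+C)\cap(A+c+b'-b)\bigr)\,\dlat\nu(b')\\
&\geq\int_B\vol\bigl((A+c)\cap(A+c+b'-b)\bigr)\,\dlat\nu(b')\\
&=\int_Bg_A(b-b')\,\dlat\nu(b').
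\end{split}
\]
The last integral no longer depends on $c$, and \eqref{e:potential} yields
\eqref{e:three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We take $A=B=C=K$ in Theorem \ref{t:three}. As $\vol(K+K)=2^n\vol(K)$, we get
a probability measure $\eta$ on $K-2K$ such that
\[
\chi_{_{K-K}}(z)\leq4^n\int\chi_{_{x+K}}(z)\,\dlat\eta(x)
\quad\text{ for every }z\in\R^n.
\]
Since $K-K$ is symmetric, evaluating at $-z$ gives the same inequality with
$-x-K$ in place of $x+K$. Integration with respect to $\mu$ and Fubini's
theorem now prove \eqref{e:main}. For the last assertion, we apply
\eqref{e:main} to the measures $\mu(\,\cdot+\omega)$.
\end{proof}

\begin{remark}
The case $C=\{0\}$ of Theorem \ref{t:three} is essentially
\cite[Proposition~1]{Go}. On the other hand, integrating \eqref{e:three} over
$B-C$ with respect to the Lebesgue measure, and doing the same for $-B$, we
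recover the difference and the sum forms of Ruzsa's triangle inequality
\cite{Ru},
\[
\vol(A)\,\vol(B\pm C)\leq\vol(A+B)\,\vol(A+C).
\]
Integration with respect to $\mu$ extends both of them to arbitrary measures:
\[
\mu(B\pm C)\leq\frac{\vol(A+B)\,\vol(A+C)}{\vol(A)^2}
\,\sup_{x\in\R^n}\mu(x\mp A).
\]
\end{remark}

\subsection{The functional case}

The argument for functions follows the same lines, but the covariogram has to
be replaced by a kernel which is not translation invariant.

\begin{proof}[Proof of Theorem \ref{t:functional}]
Since $f$ is upper semicontinuous, the sets $\{\Delta f>t\}$ are
$\sigma$-compact, and so $\Delta f$ is a Borel function. We may assume that
$\int f\,\dlat x=1$, and we recall that $f$ is then bounded. Let
$U=\{f>0\}$, which is a convex set. By log-concavity,
\begin{equation}\label{e:midpoint}
f(u/2)\geq\sqrt{f(u-b)f(b)}\quad\text{ for all }u,b\in\R^n.
\end{equation}
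In particular, $f(\,\cdot-b)$ vanishes outside $2U$ if $b\in U$. For
$b,b'\in U$ we define
\[
G(b,b')=\int_{2U}\frac{f(u-b)f(u-b')}{f(u/2)}\,\dlat u,
\]
which is finite because, by \eqref{e:midpoint}, the integrand is at most
$f(u/2)^3/\bigl(f(b)f(b')\bigr)$. If $\nu$ is a probability measure on a
finite subset of $U$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{e:energy_f}
\iint G\,\dlat\nu\,\dlat\nu=\int_{2U}\frac{(f*\nu)(u)^2}{f(u/2)}\,\dlat u
\geq\frac{\bigl(\int_{2U}(f*\nu)(u)\,\dlat u\bigr)^2}{\int_{2U}f(u/2)\,\dlat u}
=2^{-n}.
\end{equation}

Next we consider the function
\[
\psi(w)=\int_{\R^n}f(v+w)f(v/2)\,\dlat v.
\]
Being a convolution of two square integrable functions, $\psi$ is continuous
and tends to zero at infinity. Let $b,b',c\in U$. For $u\in2U$, two
applications of \eqref{e:midpoint} show that
\[
f\left(\frac{u-b+c}{2}\right)\geq\sqrt{f(u-b)f(c)}
\geq\sqrt{f(b)f(c)}\,\frac{f(u-b)}{f(u/2)}.
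\]
Hence the change of variable $v=u-b+c$ yields
\begin{equation}\label{e:psi_G}
\psi(b-c-b')=\int_{\R^n}f(u-b')f\left(\frac{u-b+c}{2}\right)\dlat u
\geq\sqrt{f(b)f(c)}\,G(b,b').
\end{equation}

Choose $b_1,b_2,\ldots\in U$ so that the points $\bigl(b_i,f(b_i)\bigr)$ are
dense in the graph of $f$ over $U$. By \eqref{e:energy_f}, Lemma
\ref{l:energy} and \eqref{e:psi_G}, for each $j$ there is a probability
measure $\nu_j$ on $\{b_1,\dots,b_j\}$ such that
\[
(\psi*\nu_j)(b_i-c)\geq2^{-n}\sqrt{f(b_i)f(c)}
\quad\text{ for all }i\leq j\text{ and }c\in U.
\]
A subsequence of $(\nu_j)_j$ converges, against continuous functions
vanishing at infinity, to a measure $\nu$ with $\nu(\R^n)\leq1$. The last
inequality therefore holds for $\nu$ and every $i$. As $\psi*\nu$ is
continuous, the choice of the sequence allows us to replace $b_i$ by any
$b\in U$. Consequently,
\[
\Delta f(z)\leq2^n(\psi*\nu)(z)\quad\text{ for every }z\in\R^n.
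\]
If $M$ denotes the supremum in \eqref{e:functional}, Fubini's theorem gives
\[
\begin{split}
\int\Delta f\,\dlat\mu
&\leq2^n\iint f(v/2)\left(\int f(z+v-b')\,\dlat\mu(z)\right)
\dlat v\,\dlat\nu(b')\\
&\leq2^nM\int f(v/2)\,\dlat v=4^nM.
\end{split}
\]
Finally, the exponential function in the statement has integral $1$, and its
difference function $\Delta f(z)=e^{-(|z_1|+\dots+|z_n|)/2}$ has integral
$4^n$.
\end{proof}

\section{Lower bounds for the simplex and covering numbers}\label{s:lower}

Theorem \ref{t:lower} is unaffected by affine transformations of $K$, so we
may work with a convenient simplex. Let $I=\{0,\dots,n\}$, let
$e_0,\dots,e_n$ be the canonical basis of $\R^I$, and put
\[
S=\conv\{e_0,\dots,e_n\},\qquad E=\Bigl\{z\in\R^I:\sum_{i\in I}z_i=0\Bigr\}.
\]
For non-empty $T\subset I$, we measure subsets of a hyperplane $\{\sum_{i\in
T}z_i=r\}$ of $\R^T$ by deleting one coordinate and taking the Lebesgue
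measure. The result does not depend on the deleted coordinate, and a point
has measure $1$ when $\#T=1$. In this way $E$ is identified with $\R^n$. We
take $K=S-e_0$, which has volume $1/n!$ and whose translates in $E$ are the
sets
\[
S-y=\{z\in E:z_i\geq-y_i\text{ for all }i\in I\},\qquad\sum_{i\in I}y_i=1.
\]
Its difference body is
\[
D=S-S=\bigl\{z\in E:\|z\|\leq1\bigr\},\quad\text{ where }
\|z\|=\sum_{i\in I}z_i^+=\sum_{i\in I}z_i^-.
\]

\subsection{A measure concentrated near the boundary}

Fix $\eps\in(0,1)$. For a non-empty proper subset $T$ of $I$ we write
$m=\#T$ and $k=n+1-m$, and we define the weight $w_T=k^{1/2}m^{3/2}$ and the
set
\[
P_T=\bigl\{z\in E:\ z_i\leq0\text{ for }i\in T,\ \
z_i\geq0\text{ for }i\notin T,\ \ 1-\eps\leq\|z\|\leq1\bigr\}.
\]
This is a convex subset of $D$, because the norm is linear once the signs of
the coordinates are fixed.

We will compute volumes in $P_T$ by using as coordinates $r=\sum_{i\notin
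T}z_i$, all but one of the $z_i$ with $i\notin T$, and all but one of the
$z_i$ with $i\in T$. This change of variables has determinant $\pm1$. The
section of $P_T$ at height $r$ is a product of two simplices, and thus
\begin{equation}\label{e:vol_PT}
\vol(P_T)=\int_{1-\eps}^1\frac{r^{k-1}}{(k-1)!}\,\frac{r^{m-1}}{(m-1)!}
\,\dlat r=\frac{1-(1-\eps)^n}{n!}\binom{n-1}{m-1}.
\end{equation}

For small $\eps$, the sets $P_T$ occupy a proportion of about $n\eps$ of $D$.
The point of the next lemma is that those with $m$ and $k$ of order $n$
occupy only a proportion $O(\sqrt n\,\eps)$ of any translate of $K$. To prove
it we need the one-dimensional case of a result of Bobkov and Chistyakov
\cite[Theorem~1]{BC}.

\begin{thm}\label{t:BC}
Let $X_1,\dots,X_m$ be independent real random variables with bounded
densities $\rho_1,\dots,\rho_m$, and let $\rho$ be the density of their sum.
Then
\[
\|\rho\|_\infty^{-2}\geq\frac1e\sum_{i=1}^m\|\rho_i\|_\infty^{-2}.
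\]
\end{thm}

\begin{lemma}\label{l:translate}
For every $y\in\R^I$ with $\sum_{i\in I}y_i=1$,
\[
\sum_{\emptyset\neq T\subsetneq I}w_T\,\vol\bigl(P_T\cap(S-y)\bigr)
\leq\frac{e^{3/2}\,n^{3/2}(n+1)}{n!}\,\eps.
\]
\end{lemma}

\begin{proof}
Let $J=\{i\in I:y_i>0\}$ and $\delta=\sum_{i\in I}y_i^-$. The points of
$P_T\cap(S-y)$ satisfy $-y_i\leq z_i\leq0$ for $i\in T$, so this set is null
unless $T\subset J$. We fix such a $T$ and write $y(T)=\sum_{i\in T}y_i$.

The section of $P_T\cap(S-y)$ at height $r\in[1-\eps,1]$ is again a product.
The coordinates with $i\notin T$ satisfy $z_i\geq y_i^-$ and add up to $r$.
For $i\in T$, the numbers $z_i+y_i$ lie in $[0,y_i]$ and add up to $y(T)-r$.
So, for almost every $r$, the section has measure
\[
V(r)=\chi_{_{(0,\infty)}}(r-\delta)\,\frac{(r-\delta)^{k-1}}{(k-1)!}\,
h_T\bigl(y(T)-r\bigr),
\]
where $h_T$ is the convolution of the functions $\chi_{_{[0,y_i]}}$,
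$i\in T$.

Now we turn both factors into probability densities. Let
$p_i=1-e^{-ny_i^+}$, $i\in I$, and set
\[
\gamma_k(t)=\frac{n^kt^{k-1}e^{-nt}}{(k-1)!}\,\chi_{_{(0,\infty)}}(t),
\qquad\rho_T(t)=\frac{n^me^{-nt}\,h_T(t)}{\prod_{i\in T}p_i}.
\]
Since $(r-\delta)+\bigl(y(T)-r\bigr)=1-\sum_{i\notin T}y_i^+$, we have
\begin{equation}\label{e:V}
V(r)=\frac{e^n}{n^{n+1}}\,q(T)\,\gamma_k(r-\delta)\,\rho_T\bigl(y(T)-r\bigr),
\quad\text{ where }q(T)=\prod_{i\in T}p_i\prod_{i\notin T}(1-p_i).
\end{equation}
On the one hand, $\|\gamma_k\|_\infty\leq n/\sqrt k$. This is clear for
$k=1$, and for $k\geq2$ Stirling's inequality gives
\[
\|\gamma_k\|_\infty=n\,\frac{(k-1)^{k-1}e^{-(k-1)}}{(k-1)!}
\leq\frac{n}{\sqrt{2\pi(k-1)}}\leq\frac{n}{\sqrt k}.
\]
On the other hand, $\rho_T$ is the convolution of the probability densities
$ne^{-nt}\chi_{_{[0,y_i]}}(t)/p_i$, $i\in T$, whose maxima are $n/p_i$.
Theorem \ref{t:BC} and the inequality between the quadratic and harmonic
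means yield
\[
\|\rho_T\|_\infty\leq\sqrt e\,n\Bigl(\sum_{i\in T}p_i^2\Bigr)^{-1/2}
\leq\frac{\sqrt e\,n}{m^{3/2}}\sum_{i\in T}\frac{1}{p_i}.
\]
Integrating \eqref{e:V} over $r\in[1-\eps,1]$, we arrive at
\begin{equation}\label{e:one_T}
w_T\,\vol\bigl(P_T\cap(S-y)\bigr)\leq
\eps\sqrt e\,n\left(\frac en\right)^nq(T)\sum_{i\in T}\frac1{p_i}.
\end{equation}

Finally, $q$ is the distribution of a random subset of $J$ which contains
each $i$ independently with probability $p_i$. Therefore
\[
\sum_{T\subset J}q(T)\sum_{i\in T}\frac1{p_i}=\#J\leq n+1.
\]
We conclude by summing \eqref{e:one_T} over $T$ and using that $n!\leq
e\sqrt n\,(n/e)^n$.
\end{proof}

To obtain a radially decreasing density, we keep only the sets $P_T$ that
contain a given vertex of $D$.

\begin{proof}[Proof of Theorem \ref{t:lower} (i)]
Let $v=e_0-e_1$ and $\mathcal T=\{T\subset I:1\in T,\ 0\notin T\}$, and let
$\mu_0$ be the measure on $E$ with density
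\[
\phi=\sum_{T\in\mathcal T}w_T\,\chi_{_{P_T}}.
\]
For $T\in\mathcal T$ the set $P_T$ is convex and contains $v$. Hence the
measure $\mu=\mu_0(\,\cdot+v)$ has the radially decreasing density
$\phi(\,\cdot+v)$. With $\omega=-v$ we have $\mu(K-K+\omega)=\mu_0(D)$ and
$\sup_x\mu(x+K)=\sup_y\mu_0(S-y)$.

There are $\binom{n-1}{m-1}$ sets of cardinality $m$ in $\mathcal T$, and so
\eqref{e:vol_PT} gives
\[
\mu_0(D)=\frac{1-(1-\eps)^n}{n!}\,W,\quad\text{ where }
W=\sum_{m=1}^n\binom{n-1}{m-1}^2k^{1/2}m^{3/2}.
\]
The binomial coefficient does not change when $m$ and $k=n+1-m$ are
exchanged. Thus we may replace $k^{1/2}m^{3/2}$ in this sum by
\[
\sqrt{km}\,\frac{k+m}{2}\geq km
=\frac{(n+1)^2}{4}-\left(m-\frac{n+1}{2}\right)^2.
\]
The numbers $\binom{n-1}{m-1}^2/\binom{2n-2}{n-1}$ are the weights of a
hypergeometric distribution, under which $m$ has mean $(n+1)/2$ and variance
$(n-1)^2/\bigl(4(2n-3)\bigr)\leq(n-1)/4$. Together with \eqref{e:wallis} for
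$n-1$, this shows that
\[
W\geq\binom{2n-2}{n-1}\frac{(n+1)^2-(n-1)}{4}
\geq\frac{4^{n-1}}{\sqrt{\pi n}}\,\frac{n(n+1)}{4}.
\]
Now Lemma \ref{l:translate} implies that
\[
\frac{\mu_0(D)}{\sup_y\mu_0(S-y)}\geq
\frac{1-(1-\eps)^n}{n\eps}\,\frac{4^n}{16\,e^{3/2}\sqrt\pi}.
\]
The first factor tends to $1$ as $\eps\to0^+$, and
$16\,e^{3/2}\sqrt\pi<127.1$. So any sufficiently small $\eps$ proves the
assertion.
\end{proof}

\subsection{Quasi-concave densities}

The previous estimate exceeds $\binom{2n}{n}$ only in high dimensions. For
the second part of the theorem we add a small amount of mass along a single
facet of $D$. A translate of $K$ can collect a significant part of it only by
sticking out of $D$.

\begin{proof}[Proof of Theorem \ref{t:lower} (ii)]
For $\eps\in(0,1)$, let $D_\eps=\{z\in D:z_0\geq1-\eps\}$, and let $\mu_0$
have density $\phi=\chi_{_D}+\chi_{_{D_\eps}}$. This function is
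quasi-concave and maximal at $v=e_0-e_1$. Translating as in part (i), it is
enough to compare $\mu_0(D)$ with $\sup_y\mu_0(S-y)$.

If $x$ is uniformly distributed on $S$, the distribution function of
$t=1-x_0$ is $F(t)=\min\{t^+,1\}^n$. The set $D_\eps$ contains
$\{e_0-x:x\in S,\ x_0\leq\eps\}$, whose volume is
$\bigl(1-(1-\eps)^n\bigr)/n!\geq\eps/n!$. By the equality case of Theorem
\ref{t:RS},
\begin{equation}\label{e:qc_D}
n!\,\mu_0(D)\geq\binom{2n}{n}+\eps.
\end{equation}
Now fix a translate $S-y$ and put $s=-y_0$. The point $z=x-y$ has
$z_0=1-(t-s)$. Since $z_0\leq1$ on $D$, we have $t\geq s$ if $z\in D$, and
$s\leq t\leq s+\eps$ if $z\in D_\eps$. Therefore
\begin{equation}\label{e:qc_S}
n!\,\mu_0(S-y)\leq1+F(s+\eps)-2F(s)\leq1+c_n\eps^n,
\end{equation}
where $c_n=\max_{u\geq0}\bigl((1+u)^n-2u^n\bigr)\in[1,\infty)$. Indeed,
$F(s+\eps)-2F(s)$ is at most $\eps^n$ for $s\leq0$, at most
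$(s+\eps)^n-2s^n$ for $0\leq s\leq1$, and negative for $s\geq1$. As $n\geq2$,
we may choose $\eps$ with $\eps>\binom{2n}{n}c_n\eps^n$, and then
\eqref{e:qc_D} and \eqref{e:qc_S} give the result.
\end{proof}

\begin{remark}
Neither of the above densities is log-concave. We do not know whether
\eqref{e:question} holds with $C=\binom{2n}{n}$ for all log-concave measures.
\end{remark}

\subsection{Covering the difference body}

We pass from Theorem \ref{t:three} to a finite covering by the usual argument
with a net (cf.~\cite{AS,Na,Go}).

\begin{proof}[Proof of Corollary \ref{c:covering}]
Every measure satisfies $\mu(K-K+\omega)\leq N(K-K,K)\sup_x\mu(x+K)$, so the
lower bound follows from Theorem \ref{t:lower} (i).

Now let $K\in\K^n$ be arbitrary. We place its centroid at the origin, so that
$-K\subset nK$ and $K-K\subset(n+1)K$. Let $\Lambda$ be a maximal subset of
$K-K$ whose points are at mutual distances greater than $(n+1)^{-2}$ in the
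norm with unit ball $K-K$. By comparing volumes and by maximality,
respectively,
\[
\#\Lambda\leq\bigl(1+2(n+1)^2\bigr)^n\quad\text{ and }\quad
K-K\subset\Lambda+\frac{K-K}{(n+1)^2}\subset\Lambda+\frac{K}{n+1}.
\]
We apply Theorem \ref{t:three} with $B=C=K$ and $A=\frac{n}{n+1}K$. If $x$
has distribution $\eta$, then $x+A$ contains any given point of $\Lambda$
with probability at least $(2+1/n)^{-2n}>1/(e\,4^n)$. The probability that
$\ell$ independent such translates fail to cover $\Lambda$ is thus less than
$\#\Lambda\,\exp\bigl(-\ell/(e\,4^n)\bigr)$, which is at most $1$ when $\ell$
is the integer in the statement. So $\ell$ translates of $A$ cover $\Lambda$,
and the corresponding translates of $A+K/(n+1)=K$ cover $K-K$.
\end{proof}

\section{A remark for measures with radially decreasing
densities}\label{s:remark}

For radially decreasing densities, Theorems \ref{t:AHRYZ} and \ref{t:lower}
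show that the best constant grows from $\binom{2n}{n}$ to the order $4^n$
when $\omega$ moves from the origin to the boundary of $K-K$. In this class
no energy minimization is needed: shifting the covariogram by $\omega/2$ in
the proof of \cite[Theorem~1.1]{AHRYZ} gives an explicit bound which covers
both situations. We denote by $\|\cdot\|$ the norm with unit ball $K-K$, and
we set
\[
\beta_n(s)=n\int_0^1\Psi_s(r)\,r^{n-1}\,\dlat r,\quad\text{ where }
\Psi_s(r)=\Bigl[\bigl(1-r-s|r-1/2|\bigr)^+\Bigr]^n,
\]
for $s\in[0,1]$, and $\beta_n(s)=4^{-n}$ for $s>1$. Then
$\beta_n(0)=\binom{2n}{n}^{-1}$. Moreover, $\beta_n(s)\geq4^{-n}$ for all
$s$, because $\Psi_s\geq2^{-n}$ on $[0,1/2]$.

\begin{theorem}\label{t:radial}
Let $K\in\K^n$ and let $\mu$ be a measure on $\R^n$ with radially decreasing
density. Then, for every $\omega\in\R^n$,
\begin{equation}\label{e:radial}
\beta_n\bigl(\|\omega\|\bigr)\,\mu(K-K+\omega)\leq
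\frac{1}{\vol(K)}\int_K\mu\left(K-y+\frac{\omega}{2}\right)\dlat y.
\end{equation}
\end{theorem}

\begin{proof}
Put $s=\|\omega\|$, $L=K-K+\omega$ and $g(x)=g_K(x-\omega/2)/\vol(K)$. By
Fubini's theorem, the right-hand side of \eqref{e:radial} is $\int
g\,\dlat\mu$. A change of variable and the monotonicity of the density show
that $\mu(rL)\geq r^n\mu(L)$ for $r\in[0,1]$.

If $z=t(a-b)$ with $a,b\in K$ and $t\in[0,1]$, then $K\cap(z+K)$ contains
$(1-t)K+ta$. Hence
\begin{equation}\label{e:g_lower}
g(x)\geq\Bigl[\bigl(1-\|x-\omega/2\|\bigr)^+\Bigr]^n.
\end{equation}
In particular $g\geq2^{-n}$ on $L/2$, so $\int
g\,\dlat\mu\geq4^{-n}\mu(L)$. This settles the case $s>1$.

Let $s\leq1$. Then $0\in L$, so the sets $rL$ increase with $r$, whereas
$\Psi_s$ is Lipschitz, non-increasing and vanishes at $1$. For $x\in rL$ we
have $\|x-\omega/2\|\leq r+s|r-1/2|$, and \eqref{e:g_lower} gives
$g(x)\geq\Psi_s(r)$. Taking the least such $r$, we get
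\[
g(x)\geq\int_0^1\bigl(-\Psi_s'(r)\bigr)\chi_{_{rL}}(x)\,\dlat r
\quad\text{ for all }x\in\R^n.
\]
Integrating with respect to $\mu$, and then by parts, we conclude that
\[
\int g\,\dlat\mu\geq\mu(L)\int_0^1\bigl(-\Psi_s'(r)\bigr)r^n\,\dlat r
=\beta_n(s)\,\mu(L).\qedhere
\]
\end{proof}

For $\omega=0$, inequality \eqref{e:radial} is exactly \eqref{e:AHRYZ}. For
$\|\omega\|=1$, its constant is optimal up to an absolute factor, by the
proof of Theorem \ref{t:lower} (i).

\end{document}
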